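\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\setenumerate{label={\normalfont(\roman*)}}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\fc}{\mathfrak c}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newtheorem{mainresult}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\title{Excluded minors and duality for infinite tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C83, 05C63, 05C40, 03E15}
\keywords{Tree-decomposition, tangle-tree duality, grid theorem, normal spanning tree, Borel graph, end degree.}

\begin{document}

\begin{abstract}
We determine the graphs whose exclusion as a minor forces a tree-decomposition into finite parts, or into countable parts. For all Borel and analytic graphs we prove exact duality theorems of every infinite order, each with a single forbidden minor. As an application, Halin's end degree conjecture holds for analytic graphs.
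\end{abstract}

\maketitle

\section{Introduction}

Two theorems of Robertson and Seymour explain why a finite graph has large tree-width. The \emph{grid theorem} \cite{GMV} says that excluding a finite graph $H$ as a minor bounds the tree-width if and only if $H$ is planar. The \emph{tangle-tree duality theorem} \cite{GMX} gives an exact alternative between a tree structure of low order and an obstruction to it. Albrechtsen extended the second theorem to infinite graphs:

\begin{mainresult}[\cite{A}]\label{main:A}
For every graph $G$ and $k\in\N$, exactly one of the following holds:
\begin{enumerate}
\item $G$ has a principal $k$-tangle that is not induced by an end of combined degree $<k$.
\item $G$ has a weakly exhaustive $S_k$-tree over $\mathcal T^*\cup\mathcal U_k^\infty$.
\end{enumerate}
\end{mainresult}

\noindent We refer to \cite{A} for the definitions, which our proofs will not need. The ends discarded in (i) are those that a sequence of separations of order $<k$ can cut off from every vertex.

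In Theorem~\ref{main:A} the graph may be infinite, but the order $k$ is finite. This paper asks what becomes of the two theorems when the order is infinite too. For an infinite cardinal $\kappa$, a graph has \emph{tree-width $<\kappa$} if it has a tree-decomposition whose bags all have size $<\kappa$. For $\kappa=\aleph_0$ and $\kappa=\aleph_1$ we speak of \emph{finite} and \emph{countable} tree-width. Finite tree-width does not require a common bound on the bags, and every countable graph has it. The connected graphs of finite tree-width are precisely those with a normal spanning tree \cite[Theorem~2.2]{AJKP}.

Individual tangles no longer account for large tree-width in this range. Given a set $\Lambda$ with at least two elements, let $T_\Lambda$ be the following bipartite graph. Its \emph{nodes} are the non-empty finite sequences over $\Lambda$, its \emph{tops} are the infinite sequences over $\Lambda$, and every top is adjacent to all its non-empty finite initial segments. We write $T_2$ for $\Lambda=\{0,1\}$, and $T_\fc$ for $|\Lambda|=\fc:=2^{\aleph_0}$. Every end of $T_2$ follows some top $x$, and is cut off from any given vertex by deleting $x$ and enough of its initial segments. So all its ends are of the kind that Theorem~\ref{main:A} would discard at order $\aleph_0$. Yet $T_2$ does not have finite tree-width: its ends can be dealt with one at a time, but not all at once.

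We therefore turn to minors. Our first result is the analogue of the grid theorem. It holds for arbitrary graphs, and shows that the role of planarity passes to finite tree-width itself.

\begin{mainresult}\label{main:grid}
The following assertions hold for every graph $H$:
\begin{enumerate}
\item All graphs without an $H$ minor have countable tree-width if and only if $H$ has finite tree-width and at most $\aleph_1$ vertices.
\item All graphs without an $H$ minor have finite tree-width if and only if $H$ has finite tree-width, at most $\aleph_1$ vertices, and a countable vertex cover.
\end{enumerate}
\end{mainresult}

\noindent The sufficiency in (i) extends to every regular uncountable cardinal, and to topological minors (Proposition~\ref{prop:closure}). We do not determine the corresponding graphs $H$ for cardinals above $\aleph_1$.

There is one important difference to the finite case. A large grid is both unavoidable in graphs of large tree-width and an obstruction to small tree-width. By Theorem~\ref{main:grid}, no graph plays both roles at order $\aleph_0$ or $\aleph_1$. So for arbitrary graphs there can be no duality theorem with a single forbidden minor.

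The examples responsible for this are built from stationary sets, using the axiom of choice. Our main results say that this is no accident. A graph is \emph{analytic} if its vertex set is a Polish space $V$ and its adjacency relation is an analytic subset of $V^2$. This includes all Borel graphs, in particular $T_2$ and $T_\fc$. For such graphs exact duality returns, and trees with tops take the place of grids:

\begin{mainresult}\label{main:finite}
For every analytic graph $G$, exactly one of the following holds:
\begin{enumerate}
\item $G$ has a $T_2$ minor.
\item $G$ has finite tree-width.
\end{enumerate}
\end{mainresult}

\begin{mainresult}\label{main:countable}
For every analytic graph $G$ and every cardinal $\kappa$ with $\aleph_0<\kappa\le\fc$, exactly one of the following holds:
\begin{enumerate}
\item $G$ has a $T_\fc$ minor.
\item $G$ has tree-width $<\kappa$.
\end{enumerate}
\end{mainresult}

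\noindent Analytic graphs have at most $\fc$ vertices, so Theorems~\ref{main:A}, \ref{main:finite} and~\ref{main:countable} together provide a duality theorem of every order for them. As (i) of Theorem~\ref{main:countable} does not depend on $\kappa$, their tree-width obeys the continuum hypothesis: either countable bags suffice, or every tree-decomposition has a bag of size $\fc$. Both theorems fail for arbitrary graphs (Lemma~\ref{lem:ladder}).

The search for the forbidden minors of normal spanning trees goes back to Halin \cite{Halin}. Diestel and Leader \cite{DL} proposed two classes of obstructions. Pitz \cite{PitzNew} found that these do not suffice, and then proved Halin's conjecture that a connected graph has a normal spanning tree if and only if all its minors have countable colouring number \cite{PitzHalin}. The structure of the obstructions depends on the set theory assumed \cite{BGP}. By Theorem~\ref{main:finite}, one explicit graph replaces all of them in the analytic case.

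The closest relative of Theorem~\ref{main:finite} is a theorem of Adams and Zapletal \cite{AZ}, who identified the binary tree with tops as the minimal analytic graph of uncountable colouring number. Tree-width is a different parameter, since subdividing all edges makes the colouring number finite but preserves infinite tree-width. The sufficiency in Theorem~\ref{main:grid}~(ii) strengthens Diestel's criterion that graphs without a fat $TK^{\aleph_0}$ have finite tree-width \cite{DiestelFat}. For uncountable $\kappa$, Robertson, Seymour and Thomas \cite{RST,ST} described the graphs without a $K^\kappa$ minor by decompositions over transfinite trees, and those without a subdivided $\kappa$-regular tree by rayless decompositions. Our decomposition trees are arbitrary graph-theoretic trees.

Our method also applies to another problem of Halin. A \emph{ray graph} on a set $\mathcal R$ of disjoint rays is a graph on $\mathcal R$ whose edges $RR'$ are each realised by infinitely many disjoint $R$--$R'$ paths, where all these paths are independent and have no inner vertices on rays in $\mathcal R$. Halin \cite{Halin} conjectured that every end of degree $\kappa$ contains $\kappa$ disjoint rays with a connected ray graph. This is known for countable $\kappa$, but Geschke, Kurkofka, Melcher and Pitz \cite{GKMP} disproved it for $\kappa=\aleph_1$. It holds for all analytic graphs:

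\begin{mainresult}\label{main:ends}
Every end of uncountable degree in an analytic graph contains $\fc$ disjoint rays on which there is a ray graph that is a star.
\end{mainresult}

Section~\ref{sec:prelim} collects definitions and examples. In Section~\ref{sec:brushes} we show that every graph of large tree-width contains a rich supply of simple configurations, which we call brushes. We use them to prove Theorem~\ref{main:grid} in Section~\ref{sec:grid}, and Theorems~\ref{main:finite} and~\ref{main:countable} in Section~\ref{sec:duality}. Theorem~\ref{main:ends} is deduced in Section~\ref{sec:ends}.

\section{Preliminaries}\label{sec:prelim}

We work in ZFC and follow \cite{Diestel} for graph-theoretic terms. A set of vertices is \emph{connected} if it induces a non-empty connected graph, and we identify components with their vertex sets. Sequences are indexed from $0$. We write $a\res n$ for the initial segment of $a$ of length $n$, and $a\cat v$ for $a$ followed by $v$.

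\subsection{Tree-decompositions}

Having tree-width $<\kappa$ is inherited by minors: replace each bag with the set of branch sets that meet it.

We regard decomposition trees as rooted. Given a tree-decomposition of $G$ and a vertex $v$, let $t(v)$ be the least node whose bag contains $v$. Let $R(v)$ be the union of the finitely many bags at nodes $t\le t(v)$. If all bags have size $<\kappa$, then so do all the sets $R(v)$. If $uv$ is an edge, then $t(u)$ and $t(v)$ are comparable, because both lie below a node whose bag contains $u$ and $v$.

\begin{lemma}\label{lem:R}
Let $x$ be a vertex, and let $U\subseteq N(x)$ be a non-empty set with $x\notin R(u)$ for all $u\in U$. Then $U\subseteq R(u)$ for some $u\in U$.
\end{lemma}

\begin{proof}
For $u\in U$ the nodes $t(u)$ and $t(x)$ are comparable, and $x\notin R(u)$ rules out $t(x)\le t(u)$. So all the $t(u)$ lie on the finite path below $t(x)$. Choose $u$ with $t(u)$ maximal.
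\end{proof}

\begin{lemma}\label{lem:cover}
If a graph of finite tree-width has a countable vertex cover, then it has a countable vertex cover outside which all vertices have finite degree.
\end{lemma}

\begin{proof}
Fix a tree-decomposition into finite parts and a countable vertex cover $A$. Then $M:=\bigcup_{u\in A}R(u)$ is countable and includes $A$. If $x\notin M$ is not isolated, then Lemma~\ref{lem:R} applies to $U=N(x)\subseteq A$ and shows that $N(x)$ is finite.
\end{proof}

Let $C_\kappa$ be the graph on the non-empty finite sequences of ordinals $<\kappa$ in which two sequences are adjacent if one is a proper initial segment of the other.

\begin{lemma}\label{lem:universal}
Every graph $H$ of finite tree-width with at most $\kappa$ vertices is isomorphic to a subgraph of $C_\kappa$.
\end{lemma}

\begin{proof}
Assume that $V(H)\subseteq\kappa$, and fix a tree-decomposition into finite parts. Given $v$, list the finitely many vertices $u$ with $t(u)\le t(v)$ in increasing order of $t(u)$, breaking ties by the order of $\kappa$. Map $v$ to the initial segment of this list that ends in $v$. This map is injective. If $t(u)$ and $t(v)$ are comparable, then one of the images of $u$ and $v$ is an initial segment of the other.
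\end{proof}

\subsection{Trees with tops}

\begin{lemma}\label{lem:tops}
The graph $T_\Lambda$ does not have tree-width $<\max\{|\Lambda|,\aleph_0\}$.
\end{lemma}

\begin{proof}
Set $\kappa:=\max\{|\Lambda|,\aleph_0\}$, and suppose that $T_\Lambda$ has a tree-decomposition into parts of size $<\kappa$. The \emph{cone} of a node $\sigma$ consists of $\sigma$ and all nodes and tops extending it. Every node has $\kappa$ proper extensions with pairwise disjoint cones. So we can choose nodes $\sigma_0,\sigma_1,\dots$, each properly extending the previous one, such that the cone of $\sigma_{n+1}$ avoids $R(\sigma_n)$. The top $x=\bigcup_n\sigma_n$ then lies in no $R(\sigma_n)$. By Lemma~\ref{lem:R}, some $R(\sigma_n)$ contains $\sigma_{n+1}$, a contradiction.
\end{proof}

The next graphs are a version of the obstruction in \cite{PitzNew}. Let $S$ be a set of countable limit ordinals. For each $\alpha\in S$ choose an increasing sequence $x_\alpha\in\alpha^\omega$ that is cofinal in $\alpha$. Let $L_S$ be the subgraph of $T_{\omega_1}$ induced by all the nodes and the tops $x_\alpha$. For $\alpha<\omega_1$, let $M_\alpha$ consist of the nodes whose entries are all $<\alpha$ and the tops $x_\beta$ with $\beta<\alpha$. The sets $M_\alpha$ are countable and form a continuous increasing sequence with union $V(L_S)$.

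\begin{lemma}\label{lem:ladder}
The following assertions hold:
\begin{enumerate}
\item If $S$ is stationary, then $L_S$ does not have countable tree-width.
\item Let $H$ be a minor of $L_S$, and let $H_\alpha$ be the set of vertices of $H$ whose branch sets meet $M_\alpha$. If $\alpha\notin S$, then every component of $H-H_\alpha$ has finite neighbourhood.
\item $L_S$ has no $T_2$ minor, and hence no $T_\fc$ minor.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $L_S$ has a tree-decomposition into countable parts. There is a club of limit ordinals $\alpha$ such that for every $v\in M_\alpha$ we have $R(v)\subseteq M_\beta$ for some $\beta<\alpha$. Pick such an $\alpha$ in $S$. As $N(x_\alpha)\subseteq M_\alpha$ and $x_\alpha\notin M_\alpha$, Lemma~\ref{lem:R} yields $N(x_\alpha)\subseteq M_\beta$ for some $\beta<\alpha$. But $x_\alpha$ is cofinal in $\alpha$.

(ii) Since $\alpha\notin S$, every vertex $y\notin M_\alpha$ of $L_S$ has an entry $\ge\alpha$. Let $\sigma(y)$ be its shortest initial segment with such an entry. Then $\sigma(y)$ is constant on each component $K$ of $L_S-M_\alpha$, and $N(K)$ consists of initial segments of it. So $N(K)$ is finite.

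Now let $C$ be a component of $H-H_\alpha$. The union of its branch sets is connected and avoids $M_\alpha$, so it lies in one such component $K$. The branch set of a neighbour of $C$ is connected, meets $M_\alpha$, and meets $K\cup N(K)$. Hence it meets $N(K)$, and so $|N(C)|\le|N(K)|$.

(iii) Suppose that $H=T_2$ is a minor of $L_S$. Choose a successor ordinal $\alpha$ such that $H_\alpha$ contains all the countably many nodes of $T_2$. Any top outside the countable set $H_\alpha$ forms a component that contradicts~(ii).
\end{proof}

\subsection{Analytic sets}

We use the following standard facts \cite[Section~14]{Kechris}. The analytic subsets of Polish spaces include the Borel sets, and are closed under countable unions, countable intersections, continuous images and continuous preimages. Every non-empty analytic set is a continuous image of the Baire space $\cN=\N^\N$.

A \emph{cylinder of length $n$} is the set of all points of $\cN$ with a given initial segment of length $n$. The cylinders form a countable base of $\cN$. A decreasing sequence of cylinders whose lengths tend to infinity has exactly one common point.

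\section{Brushes and tree-decompositions}\label{sec:brushes}

In this section $G$ is an arbitrary graph. A \emph{brush} in $G$ is a pair $(s,D)$, where $s=(s_0,s_1,\dots)$ is a sequence of distinct vertices and $D$ is a countable connected set that contains no $s_n$ but a neighbour of every $s_n$. A top of $T_\Lambda$ with its neighbours is an example.

Let $\kappa$ be a regular uncountable cardinal. A \emph{$\kappa$-operator} is a map $F$ that assigns a set of fewer than $\kappa$ vertices to every finite sequence of vertices. A set $M$ of vertices is \emph{closed} under $F$ if $F(a)\subseteq M$ for all finite sequences $a$ in $M$. We write $\langle X\rangle$ for the smallest closed superset of $X$. If $|X|<\kappa$, then also $|\langle X\rangle|<\kappa$.

A brush $(s,D)$ \emph{avoids} $F$ if $D\cap F(s\res m)=\emptyset$ for all $m$. It \emph{escapes $F$ from $n$ on} if, for all $m\ge n$, the set $F(s\res m)$ contains neither $s_m$ nor a vertex of $D$.

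The following lemma is the source of all our tree-decompositions. Its proof uses the closing-off technique familiar from constructions of normal spanning trees \cite{PitzHalin}.

\begin{lemma}\label{lem:key}
The following assertions hold:
\begin{enumerate}
\item If some $\aleph_1$-operator is avoided by no brush, then $G$ has finite tree-width.
\item If some $\kappa$-operator is escaped from $0$ on by no brush, then $G$ has tree-width $<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be such an operator. In case (i), fix an enumeration of $\langle a\rangle$ of length at most $\omega$ for every finite set $a$ of vertices.

We construct a rooted tree $T$ level by level, together with sets $C_t,Y_t\subseteq V(G)$ for its nodes $t$. For the root let $C_t:=V(G)$. The children of a node $t$ correspond to the components of $G[C_t\setminus Y_t]$. For each child $t'$ let $C_{t'}$ be its component, and pick a vertex $v_{t'}\in C_{t'}$. To define $Y_t$, let $t_0\dots t_n$ be the path from the root to $t$, and set $a_m:=\{v_{t_1},\dots,v_{t_m}\}$ for $m\le n$.
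\begin{itemize}
\item In case (i), $Y_t$ consists of $a_n$ and the first $n$ elements of each of $\langle a_0\rangle,\dots,\langle a_n\rangle$.
\item In case (ii), $Y_t:=\langle a_n\rangle$.
\end{itemize}
Thus $Y_t$ is finite in case (i), and closed and of size $<\kappa$ in case (ii). In both cases the sets $Y_t$ increase along every ray from the root, and their union along the ray is the closed set $\bigcup_m\langle a_m\rangle$.

We claim that $\bigcap_n C_{t_n}=\emptyset$ for every ray $t_0t_1\dots$ from the root. Suppose that $x$ lies in this intersection, and set $M:=\bigcup_nY_{t_n}$. Then $x\notin M$. Let $C$ be the component of $G-M$ that contains $x$. By induction, $C\subseteq C_{t_n}$ for all $n$. If $N(C)\subseteq Y_{t_n}$ for some $n$, then the connected set $C_{t_{n+1}}\supseteq C$ avoids $N(C)$ and therefore equals $C$. This is impossible, as it contains $v_{t_{n+1}}\in M$. So no $Y_{t_n}$ includes $N(C)$.

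We may therefore choose vertices $s_0,s_1,\ldots\in N(C)\subseteq M$ as follows. Given $s_0,\dots,s_{m-1}$, take some $Y_{t_n}$ containing them, and pick $s_m\in N(C)\setminus Y_{t_n}$. Let $D\subseteq C$ be a countable connected set containing a neighbour of each $s_m$. Then $(s,D)$ is a brush, and it avoids $F$ because $M$ is closed. In case (ii) it even escapes $F$ from $0$ on, because each $Y_{t_n}$ is closed. This contradiction proves the claim.

Set $V_t:=\bigcup_{u\le t}(Y_u\cap C_u)$. By the claim, the nodes $t$ whose set $C_t$ contains a given vertex $x$ form a finite path from the root. Its last node $t_x$ is the only node $u$ with $x\in Y_u\cap C_u$. So $x$ lies in precisely the sets $V_t$ with $t\ge t_x$. If $xy$ is an edge, then $t_x$ and $t_y$ are comparable: otherwise $x$ and $y$ would lie in distinct components of some $G[C_t\setminus Y_t]$. Hence some $V_t$ contains both $x$ and $y$. Thus $(T,(V_t)_{t\in T})$ is a tree-decomposition with bags of the required size.
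\end{proof}

Lemma~\ref{lem:key} suggests two ways of measuring sets of brushes. Both satisfy a version of the pressing-down lemma.

A set of brushes is \emph{thin} if some $\aleph_1$-operator is avoided by none of its members. Subsets of thin sets are thin.

\begin{lemma}\label{lem:thin}
The following assertions hold:
\begin{enumerate}
\item A countable union of thin sets is thin.
\item For every countable $Y\subseteq V(G)$, the brushes $(s,D)$ with $D\cap Y\ne\emptyset$ form a thin set.
\item If $\cB$ is not thin and $n\in\N$, then there is a vertex $v$ such that $\{(s,D)\in\cB:s_n=v\}$ is not thin.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) take the pointwise union of the operators, and for (ii) take the constant operator $Y$.

For (iii), suppose that for every $v$ the set in question is thin, as witnessed by $F_v$. For a sequence $a$ of length $\ell>n$ with entry $v$ in position $n$, let $F(a):=\bigcup_{m\le\ell}F_v(a\res m)$. For shorter sequences let $F(a):=\emptyset$. A brush that avoids $F$ also avoids $F_{s_n}$, so no brush in $\cB$ avoids $F$.
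\end{proof}

Let $a$ be a sequence of $n$ vertices. A set $\cB$ of brushes is \emph{$\kappa$-large over $a$} if for every $\kappa$-operator $F$ some $(s,D)\in\cB$ with $s\res n=a$ escapes $F$ from $n$ on. Supersets of such sets are again $\kappa$-large over $a$.

\begin{lemma}\label{lem:large}
Let $\cB$ be $\kappa$-large over $a$. Then the following assertions hold:
\begin{enumerate}
\item If $\cB$ is covered by countably many sets, then one of them is $\kappa$-large over $a$.
\item If $|Y|<\kappa$, then $\cB$ contains a brush $(s,D)$ such that $s$ begins with $a$ and $D\cap Y=\emptyset$.
\item There are at least $\kappa$ vertices $v$ such that $\cB$ is $\kappa$-large over $a\cat v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (i) and (ii) follow as in Lemma~\ref{lem:thin}.

For (iii), let $Y$ be the set of these vertices, and suppose that $|Y|<\kappa$. For each $v\notin Y$ choose an operator $F_v$ witnessing that $\cB$ is not $\kappa$-large over $a\cat v$. Define $F(a):=Y$, and $F(b):=F_v(b)$ whenever $b$ begins with $a\cat v$ for some $v\notin Y$. Let $F$ be empty elsewhere. Let $n$ be the length of $a$. Some $(s,D)\in\cB$ with $s\res n=a$ escapes $F$ from $n$ on. Then $v:=s_n\notin Y$, and $(s,D)$ escapes $F_v$ from $n+1$ on. This contradicts the choice of $F_v$.
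\end{proof}

\section{Excluding a minor}\label{sec:grid}

In this section we prove Theorem~\ref{main:grid}. We begin with the sufficiency in (i), in a more general form.

\begin{proposition}\label{prop:closure}
Let $\kappa$ be a regular uncountable cardinal. Every graph $G$ has tree-width $<\kappa$ or contains a subdivision of $C_\kappa$.
\end{proposition}

\begin{proof}
Assume that $G$ does not have tree-width $<\kappa$. Call a finite sequence $a$ \emph{free} if the set of all brushes is $\kappa$-large over $a$. By Lemma~\ref{lem:key}~(ii), the empty sequence is free.

List the vertices and edges of $C_\kappa$ in a sequence of length $\kappa$ in which every vertex comes after its proper initial segments and every edge comes after its ends. We embed them in this order. Each step uses finitely many vertices of $G$, so fewer than $\kappa$ vertices have been used before any given step.

To a vertex $\sigma$ of $C_\kappa$ we assign an unused vertex $\varphi(\sigma)$ of $G$ such that $a_\sigma:=(\varphi(\sigma\res1),\varphi(\sigma\res2),\dots,\varphi(\sigma))$ is free. This is possible by Lemma~\ref{lem:large}~(iii). Now consider an edge $\rho\sigma$, where $\rho$ is an initial segment of $\sigma$. By Lemma~\ref{lem:large}~(ii) there is a brush $(s,D)$ such that $s$ begins with $a_\sigma$ and $D$ contains no used vertex. We join $\varphi(\rho)$ to $\varphi(\sigma)$ by a path through $D$.
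\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:grid}]
(i) If $H$ has finite tree-width and at most $\aleph_1$ vertices, then by Lemma~\ref{lem:universal} and Proposition~\ref{prop:closure} it is a minor of every graph that does not have countable tree-width.

Conversely, assume that $H$ is a minor of every such graph. Choose disjoint stationary sets $S,S'\subseteq\omega_1$ of limit ordinals. By Lemma~\ref{lem:ladder}~(i), $H$ is a minor of both $L_S$ and $L_{S'}$. In particular $|H|\le\aleph_1$.

Let $H_\alpha$ and $H'_\alpha$ be defined from these two minors as in Lemma~\ref{lem:ladder}~(ii). Both are continuous increasing sequences of countable sets with union $V(H)$, so they agree on a club $K\subseteq\omega_1$. Every $\alpha\in K$ lies outside $S$ or outside $S'$. Hence, for $\alpha\in K$, all components of $H-H_\alpha$ have finite neighbourhood.

Define an $\aleph_1$-operator on $H$ by $F(a):=H_\alpha$, where $\alpha\in K$ is least such that $H_\alpha$ contains all entries of $a$. Suppose that a brush $(s,D)$ in $H$ avoids $F$. As $K$ is closed, we have $\bigcup_mF(s\res m)=H_\alpha$ for some $\alpha\in K$. Then $D$ lies in a component of $H-H_\alpha$ whose neighbourhood contains every $s_m$, a contradiction. So $H$ has finite tree-width by Lemma~\ref{lem:key}~(i).

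(ii) Assume first that all graphs without an $H$ minor have finite tree-width. By (i), $H$ has finite tree-width and at most $\aleph_1$ vertices. By Lemma~\ref{lem:cover}, $K_{\aleph_0,\aleph_1}$ does not have finite tree-width, so it has an $H$ minor. The vertices of $H$ whose branch sets meet its countable side form a countable vertex cover of $H$.

Conversely, let $H$ have the three stated properties, and let $G$ be a graph that does not have finite tree-width. By Lemma~\ref{lem:key}~(i), the set of all brushes in $G$ is not thin. Applying Lemma~\ref{lem:thin}~(iii) repeatedly, we find distinct vertices $v_0,v_1,\dots$ such that, for each $n$, the brushes $(s,D)$ with $s\res n=(v_0,\dots,v_{n-1})$ form a set that is not thin. By Lemma~\ref{lem:thin}~(ii), the following holds:
\begin{quote}
For every $n$ and every countable $Y\subseteq V(G)$, some countable connected set avoids $Y$ and contains neighbours of all of $v_0,\dots,v_{n-1}$.
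\end{quote}

By Lemma~\ref{lem:cover}, $H$ has a countable vertex cover $M$ outside which all degrees are finite. Identify $M$ with a subset of $\{v_0,v_1,\dots\}$. List the edges of $H[M]$ and the vertices of $H-M$ in a sequence of length at most $\omega_1$. For each in turn, choose a countable connected set in $G$ that avoids $M$ and all sets chosen before. For an edge, let this set contain neighbours of both its ends, and add it to the branch set of one of them. For a vertex $x\notin M$, let it contain neighbours of all the finitely many vertices in $N_H(x)$, and make it the branch set of $x$. This exhibits $H$ as a minor of $G$.
\end{proof}

\section{Duality in analytic graphs}\label{sec:duality}

From now on let $G$ be an analytic graph with vertex set $V$. We shall choose brushes for all the tops of $T_2$ or $T_\fc$ at once, as limits of finitely many brushes at a time. The technique is that of fusion, as in the classical perfect set theorems.

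Call a set $\cB$ of brushes \emph{analytic} if
\[
\big\{(s,d)\in V^\N\times V^\N:\ (s,\{d_i:i\in\N\})\in\cB\big\}
\]
is analytic. The set of all brushes is analytic. Indeed, the definition of a brush can be written with quantifiers over natural numbers only, applied to conditions saying that two of the vertices $s_n,d_i$ are distinct, equal or adjacent.

If $\cB$ is analytic and non-empty, we fix a continuous map $z\mapsto(s(z),d(z))$ from $\cN$ onto the displayed set. So we have continuous maps $s_n,d_i\colon\cN\to V$, and we write $D(z):=\{d_i(z):i\in\N\}$. We call a subset of $\cN$ thin, or large over $a$, if the corresponding set of brushes is thin, or $\aleph_1$-large over $a$, respectively. Lemmas~\ref{lem:thin} and~\ref{lem:large} then apply to subsets of $\cN$.

\subsection{Finite tree-width}

\begin{lemma}\label{lem:fusion}
Let $\cB$ be an analytic set of brushes that is not thin. Then there are distinct vertices $v_\sigma$, one for each node $\sigma$ of $T_2$, and brushes $(s^x,D^x)\in\cB$, one for each top $x$ of $T_2$, such that
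\begin{enumerate}
\item the sets $D^x$ are pairwise disjoint and contain no $v_\sigma$, and
\item $v_{x\res n}$ is an entry of $s^x$ for all $x$ and all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every finite binary sequence $\sigma$ we choose a cylinder $U_\sigma$ of length at least $|\sigma|$ and a non-thin set $A_\sigma\subseteq U_\sigma$. Both will decrease as $\sigma$ is extended. For $\sigma\ne\emptyset$ we also choose a new vertex $v_\sigma$ and an index $k_\sigma$ such that $s_{k_\sigma}$ has the constant value $v_\sigma$ on $A_\sigma$. For all $\sigma,\tau$ of length $n$ and all $i,j<n$ we shall ensure:
\begin{equation}\label{eq:sep}
\text{$d_i[U_\sigma]$ contains no $v_\rho$ with $|\rho|\le n$, and $d_i[U_\sigma]\cap d_j[U_\tau]=\emptyset$ if $\sigma\ne\tau$.}\tag{$*$}
\end{equation}

Let $U_\emptyset:=A_\emptyset:=\cN$. For $n\ge1$, consider the sequences $\sigma$ of length $n$ in turn, and write $\sigma^-:=\sigma\res(n-1)$. For every $z\in A_{\sigma^-}$, some $s_k(z)$ differs from the finitely many vertices $v_\rho$ chosen so far. By Lemma~\ref{lem:thin}~(i), one index $k=k_\sigma$ has this property on a non-thin subset of $A_{\sigma^-}$. By Lemma~\ref{lem:thin}~(iii), $s_k$ is constant on a non-thin subset $A'_\sigma$ of that set. Let $v_\sigma$ be its value there.

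Now go through the sequences $\sigma$ of length $n$ once more, and pick $z_\sigma\in A'_\sigma$ with the following two properties:
\begin{itemize}
\item every cylinder containing $z_\sigma$ meets $A'_\sigma$ in a non-thin set;
\item $D(z_\sigma)$ avoids all $v_\rho$ with $|\rho|\le n$ and all $D(z_\tau)$ already chosen in this round.
\end{itemize}
Such a point exists, because by Lemma~\ref{lem:thin}~(i) and~(ii) the points of $A'_\sigma$ that violate one of these form a thin set. By continuity, sufficiently long cylinders $U_\sigma\subseteq U_{\sigma^-}$ around the points $z_\sigma$ satisfy \eqref{eq:sep}. Set $A_\sigma:=A'_\sigma\cap U_\sigma$. This completes the construction.

For a top $x$, let $z_x$ be the common point of the cylinders $U_{x\res n}$, and set $(s^x,D^x):=(s(z_x),D(z_x))$. Then (i) follows from \eqref{eq:sep}. For $m\ge n$, the set $A_{x\res m}$ is non-empty and lies in $A_{x\res n}\cap U_{x\res m}$. So $z_x$ lies in the closure of $A_{x\res n}$, and (ii) follows by continuity.
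\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:finite}]
By Lemma~\ref{lem:tops}, (i) and (ii) cannot both hold. If (ii) fails, then the set of all brushes is not thin by Lemma~\ref{lem:key}~(i). The sets $\{v_\sigma\}$ and $D^x$ from Lemma~\ref{lem:fusion} are then the branch sets of a $T_2$ minor.
\end{proof}

\begin{corollary}
The following assertions are equivalent for every connected analytic graph~$G$:
\begin{enumerate}
\item $G$ has a normal spanning tree.
\item Every subgraph of $G$ with at most $\aleph_1$ vertices has finite tree-width.
\item $G$ has no $T_2$ minor.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (i) is equivalent to finite tree-width \cite[Theorem~2.2]{AJKP}. So it implies (ii), and it is equivalent to (iii) by Theorem~\ref{main:finite}. If (i) fails, then the proof of Theorem~\ref{main:finite} gives a $T_2$ minor with countable branch sets. Keeping the nodes and only $\aleph_1$ of the tops, we obtain a subgraph with $\aleph_1$ vertices that violates (ii) by Lemma~\ref{lem:cover}.
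\end{proof}

\subsection{Countable tree-width}

To find a $T_\fc$ minor we need continuum many nodes, so the nodes too must arise as limits. The difficulty is that brushes whose tops share an initial segment have to share the corresponding vertices exactly, although these vertices keep changing during the construction. We handle this with a notion of largeness for entire finite trees of cylinders.

\begin{proof}[Proof of Theorem~\ref{main:countable}]
By Lemma~\ref{lem:tops}, (i) and (ii) cannot both hold. Assume that (ii) fails. Then $G$ does not have countable tree-width. We parametrise the set of all brushes by $\cN$ as above. By Lemma~\ref{lem:key}~(ii), $\cN$ is large over the empty sequence.

Let $\Sigma$ be a non-empty finite set. A \emph{$(\Sigma,n)$-array} is a family $\cU=(U_u)_{u\in\Sigma^n}$ of cylinders. If $n\ge1$ and $\sigma\in\Sigma$, then $\cU^\sigma$ is the $(\Sigma,n-1)$-array formed by the cylinders whose index begins with $\sigma$. We define by recursion on $n$ when $\cU$ is \emph{large over} a finite sequence $a$ of vertices:
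\begin{itemize}
\item for $n=0$, if its only cylinder is large over $a$;
\item for $n\ge1$, if for every $\sigma\in\Sigma$ there are uncountably many vertices $v$ such that $\cU^\sigma$ is large over $a\cat v$.
\end{itemize}

Our first claim makes an array deeper and wider.

\begin{claim}\label{cl:grow}
Let $\cU$ be a $(\Sigma,n)$-array that is large over $a$, and let $\pi\colon\Sigma'\to\Sigma$ be a map from a non-empty finite set. Then the $(\Sigma',n+1)$-array $\cU'$ with $U'_u:=U_{(\pi(u_0),\dots,\pi(u_{n-1}))}$ is large over $a$.
\end{claim}

\noindent\emph{Proof.} For $n=0$ this is Lemma~\ref{lem:large}~(iii). For $n\ge1$, the array $\cU'^{\sigma}$ arises in the same way from $\cU^{\pi(\sigma)}$. So the claim follows by induction.\hfill$\blacksquare$\medskip

The second claim lets us shrink a large array around brushes that overlap in just the right way.

\begin{claim}\label{cl:shrink}
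Let $\cU$ be a $(\Sigma,n)$-array that is large over $a$, and let $Y\subseteq V$ be countable. Then there are vertices $w_\rho$, for $\rho\in\Sigma^1\cup\dots\cup\Sigma^n$, and points $z_u\in U_u$, for $u\in\Sigma^n$, such that
\begin{enumerate}[label=(\alph*)]
\item $s(z_u)$ begins with $a$, followed by $w_{u\res1},\dots,w_{u\res n}$;
\item the sets $\{w_\rho\}$, the sets $D(z_u)$ and the set $Y$ are pairwise disjoint;
\item every $(\Sigma,n)$-array $\cU'$ with $z_u\in U'_u$ for all $u$ is large over $a$.
\end{enumerate}
\end{claim}

\noindent\emph{Proof.} We apply induction on $n$. For $n=0$, let $U$ be the only cylinder of $\cU$, and let $W$ be the union of all cylinders that are not large over $a$. By Lemma~\ref{lem:large}~(i), $U\setminus W$ is large over $a$. By Lemma~\ref{lem:large}~(ii), it contains a point satisfying (a) and (b). This point satisfies (c), because it lies outside $W$.

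Now let $n\ge1$. Call a vertex $v$ \emph{rare} if some $(\Sigma,n-1)$-array is large over $a\cat v$, but is large over $a\cat v'$ for only countably many $v'$. There are only countably many such arrays, and hence only countably many rare vertices.

Consider the elements $\sigma\in\Sigma$ in turn. Let $Y_\sigma$ be the union of $Y$ with all sets $\{w_\rho\}$ and $D(z_u)$ chosen for earlier elements of $\Sigma$. This set is countable. So there is a vertex $w_\sigma\notin Y_\sigma$ which is not rare and such that $\cU^\sigma$ is large over $a\cat w_\sigma$. Apply the induction hypothesis to $\cU^\sigma$, $a\cat w_\sigma$ and $Y_\sigma\cup\{w_\sigma\}$. This yields the remaining $w_\rho$ and the $z_u$ whose indices begin with $\sigma$.

Then (a) and (b) hold by construction. If $\cU'$ is as in (c), then each $\cU'^\sigma$ is large over $a\cat w_\sigma$ by the induction hypothesis. As $w_\sigma$ is not rare, $\cU'^\sigma$ is large over $a\cat v'$ for uncountably many $v'$. So $\cU'$ is large over $a$.\hfill$\blacksquare$\medskip

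Let $\Sigma_n$ be the set of binary sequences of length $n$. For each $n$ we construct a $(\Sigma_n,n)$-array $\cU_n=(U^n_u)$ that is large over the empty sequence, starting with $\cU_0=(\cN)$. Given $\cU_{n-1}$, apply Claim~\ref{cl:grow} to the map $\Sigma_n\to\Sigma_{n-1}$ that deletes the last digit. Then apply Claim~\ref{cl:shrink}, with $Y=\emptyset$, to the resulting array. We obtain vertices $w^n_\rho$ and points $z^n_u$.

Shrink the cylinders of this array to cylinders $U^n_u\ni z^n_u$ of length at least $n$. By continuity we can do this so that, for all maps $f,g\in\{s_m,d_m:m<n\}$ and all indices $u,u'$,
\begin{equation}\label{eq:sep2}
f(z^n_u)\ne g(z^n_{u'})\quad\Longrightarrow\quad f[U^n_u]\cap g[U^n_{u'}]=\emptyset.\tag{$**$}
\end{equation}
By (c), the array $\cU_n$ so defined is large over the empty sequence.

We now take $\Lambda=\{0,1\}^\N$ as the alphabet of $T_\fc$. For a top $x=(x_0,x_1,\dots)\in\Lambda^\N$, write
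\[
x[n]:=(x_0\res n,\dots,x_{n-1}\res n)\in(\Sigma_n)^n.
\]
The cylinders $U^n_{x[n]}$ decrease with $n$. Let $z_x$ be their common point, so that $z^n_{x[n]}\to z_x$.

Suppose that $x\res(m+1)=y\res(m+1)$ for tops $x$ and $y$. Then (a) gives $s_m(z^n_{x[n]})=s_m(z^n_{y[n]})$ for all $n>m$, and hence $s_m(z_x)=s_m(z_y)$. So
\[
v_{x\res(m+1)}:=s_m(z_x)
\]
assigns a well-defined vertex of $G$ to every node of $T_\fc$.

If $x\res(m+1)$ and $y\res(m'+1)$ are distinct nodes, then $x[n]\res(m+1)\ne y[n]\res(m'+1)$ for all large $n$. By (a), (b) and \eqref{eq:sep2}, the vertices assigned to these nodes are distinct. In the same way, (b) and \eqref{eq:sep2} give $d_i(z_x)\ne s_m(z_y)$ for all $x,y,i,m$, and $d_i(z_x)\ne d_j(z_y)$ for all $i,j$ whenever $x\ne y$.

Thus the sets $\{v_\sigma\}$ and $D(z_x)$ are pairwise disjoint. As $(s(z_x),D(z_x))$ is a brush, $D(z_x)$ is connected and contains a neighbour of every $v_{x\res(m+1)}$. So these are the branch sets of a $T_\fc$ minor.
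\end{proof}

\section{Halin's end degree conjecture: an application}\label{sec:ends}

We prove Theorem~\ref{main:ends} by applying Lemma~\ref{lem:fusion} to brushes that are combs in the given end. The last step, which builds a star of rays around a countable set, follows an idea from \cite{GKMP}.

\begin{proof}[Proof of Theorem~\ref{main:ends}]
Let $\varepsilon$ be an end of $G$ of uncountable degree, and fix a ray $R_0\in\varepsilon$. Let $\cB$ be the set of brushes $(s,D)$ for which there are a ray $R\in\varepsilon$ in $G[D]$ and disjoint $s_n$--$R$ paths $P_n$, for $n\in\N$, with $V(P_n)\setminus\{s_n\}\subseteq D$. A ray lies in $\varepsilon$ if and only if there are infinitely many disjoint paths between it and $R_0$. So membership in $\cB$ is witnessed by countably many vertices subject to countably many analytic conditions, and hence $\cB$ is analytic.

Given an $\aleph_1$-operator $F$, the set $M:=\langle V(R_0)\rangle$ is countable. So some ray $R\in\varepsilon$ avoids $M$, and there are infinitely many disjoint $M$--$R$ paths. Countably many of them form with $R$ a brush in $\cB$ whose sequence $s$ lies in $M$ and whose set $D$ avoids $M$. This brush avoids $F$. Hence $\cB$ is not thin.

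Let $v_\sigma$ and $(s^x,D^x)$ be given by Lemma~\ref{lem:fusion}, and let $R^x$ be the ray that witnesses $(s^x,D^x)\in\cB$. Consider two vertices $v_\sigma,v_\tau$ and a finite set $X$ containing neither. As the sets $D^x$ are disjoint, there are tops $x$ extending $\sigma$ and $y$ extending $\tau$ such that $D^x$ and $D^y$ avoid $X$. Since $R^x,R^y\in\varepsilon$, it follows that $v_\sigma$ and $v_\tau$ lie in the same component of $G-X$. So every path ending in some $v_\sigma$ can be extended to end in any $v_\tau$ that it does not yet contain. Doing this repeatedly, we obtain a ray $R^*$ through all the countably many vertices $v_\sigma$.

All but countably many of the sets $D^x$ avoid $R^*$. For each such $x$, the paths $P_n$ that start in the vertices $v_{x\res m}$ are infinitely many disjoint $R^*$--$R^x$ paths with their inner vertices in $D^x$. In particular $R^*\in\varepsilon$. As the sets $D^x$ are disjoint, all these paths are independent and have no inner vertices on any of our rays. So $R^*$ is the centre of a star with $\fc$ leaves $R^x$, as desired.
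\end{proof}

\end{document}
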